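\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title[Poncelet curves of minimal class]{Darboux, Kippenhahn, and Szeg\H{o}
from a single polygon: a short proof for Poncelet curves of minimal class}
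\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunziker, Mart\'{\i}nez-Finkelshtein, Poe and Simanek described the complete
$n$-Poncelet curves of class $n-1$ in terms of their foci, paraorthogonal
polynomials, Blaschke products and numerical ranges. We give a short proof of
their theorem. It rests on a count of parallel chords and on one interpolation
identity, which is applied both to a polygon and to the spectrum of a unitary
matrix.

Two assertions of the theorem are false as printed. A complete Poncelet curve
with all its real foci in the unit disk need not have minimal class, and the
curve with prescribed foci can have isolated real points off the envelope of
the polygons. We give counterexamples, prove corrected forms of these two
assertions, and prove the remaining ones with no added hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

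This paper concerns real algebraic curves that touch all sides and diagonals
of a moving $n$-gon inscribed in the unit circle $\T$, the boundary of the open
unit disk $\D$. We begin with some history. The terminology is defined in
Sections~\ref{sec:tools} and~\ref{sec:curves}.

Poncelet found in 1813 that if an ellipse in $\D$ is inscribed in one $n$-gon
with vertices on $\T$, then it is inscribed in infinitely many. Darboux extended
this to curves of higher class. In dual form, his result reads as follows (see
\cite{Drag} for a modern account).

\begin{thmx}[Darboux \cite{Darboux}]\label{thm:Darboux}
A curve of class $n-1$ that touches all lines joining $n$ points of a conic
does the same for infinitely many sets of $n$ points of that conic. These sets
are the zero sets of a pencil of polynomials.
\end{thmx}

Matrices entered the subject through Kippenhahn \cite{Kip}. He showed that the
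numerical range $W(A)$ of a matrix $A$ is the convex hull of the real points of
an algebraic curve whose real foci are the eigenvalues of $A$. In 1998 the two
themes were joined for a class $\cS_{n-1}$ of contractions.

\begin{thmx}[Gau--Wu \cite{GW}, Mirman \cite{Mir}]\label{thm:GW}
If $A\in\cS_{n-1}$, then the spectra of the $n\times n$ unitary dilations of $A$
span $n$-gons circumscribed about $W(A)$, and $W(A)$ is the intersection of
these solid polygons.
\end{thmx}

The same polygons were later studied as level sets of Blaschke products
\cite{DGM,Fuj} and as zero sets of paraorthogonal polynomials \cite{MSS}. Mirman
and Shukla \cite{MS} wrote the equation of a complex Poncelet curve as a
Bezoutian. Hunziker, Mart\'{\i}nez-Finkelshtein, Poe and Simanek then combined
these descriptions in one statement. (We always quote the arXiv version of
their paper.)

\begin{thmx}[as stated in {\cite[Theorem 4.1]{HMPS}}]\label{thm:HMPS}
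A complete $n$-Poncelet curve has class $n-1$ if and only if its real foci lie
in $\D$. Any $n-1$ points of $\D$ are the real foci of exactly one such curve.
This curve is determined by its real points, its outer component is convex,
and it can be obtained from paraorthogonal polynomials, from a Blaschke product,
or from a matrix in $\cS_{n-1}$.
\end{thmx}

The only proof we know is the one in \cite{HMPS}. It uses the Bezoutian
representation and a root count from \cite{MS}, Theorem~\ref{thm:GW},
Kippenhahn's theorem, the results of \cite{MSS}, and B\'ezout's theorem. Our
contributions are the following.
\begin{itemize}
\item We give a proof that uses none of these results and no result of
\cite{HMPS}. Beyond elementary algebra and analysis it needs the biduality of
plane curves and the convexity of the numerical range. Textbook facts on CMV
matrices serve only for the clause that mentions them.
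\item We show that the implication ``foci in $\D$ $\Rightarrow$ class $n-1$'' is
false, even for a curve that is the Zariski closure of its real points. The same
example disproves the conjecture in \cite[Remark 4.2\,a)]{HMPS}, recalled
recently in \cite{PS1}, that every complete Poncelet curve has minimal class.
We prove the implication under a closure condition. This condition is necessary,
and the argument in \cite{HMPS} uses it tacitly.
\item We show that the existence assertion fails if the real points of the curve
are required to coincide exactly with the envelope of the polygons. It holds
once finitely many isolated points are allowed.
\end{itemize}

Section~\ref{sec:tools} collects the background. Section~\ref{sec:curves}
contains the definitions and the two lemmas behind the proof. The theorem is
stated and proved in Section~\ref{sec:main}. The counterexamples are in
Section~\ref{sec:examples}, on which the proof does not depend.

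\section{The toolbox}\label{sec:tools}

\subsection{Tool set 1: Curves given by their tangents}\label{sec:geometry}

We identify $x+iy\in\C$ with the real projective point $(x:y:1)$, and
$u=(u_1:u_2:u_3)$ with the line $u_1x_1+u_2x_2=u_3x_3$. A real algebraic curve
$\Gamma$ of \emph{class} $m$ is given by a square-free real form $G(u)$ of degree
$m$. The zeros of $G$ are the \emph{tangents} of $\Gamma$, and they form the dual
curve $\Gamma^*$. We call a tangent $u$ \emph{regular} if $\nabla G(u)\neq0$. Its
\emph{point of contact} is then $(\partial_1G:\partial_2G:-\partial_3G)(u)$. The
curve $\Gamma$ is the closure of the set of points of contact, so that a linear
factor of $G$ contributes a single point. Its set of real points is $\Gamma(\R)$.

We say that $u$ \emph{touches} $\Gamma$ at $\xi$ if $(u,\xi)$ is a limit of pairs
formed by a regular tangent and its point of contact. Every point of $\Gamma$ is
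touched by a tangent passing through it. By biduality \cite[Ch.~5]{Fischer},
\begin{equation}\label{eq:biduality}
\text{all but finitely many points of $\Gamma$ are touched by exactly one tangent.}
\end{equation}

For a smooth real function $h$, the line
$u(\varphi)=(\cos\varphi,\sin\varphi,h(\varphi))$ has the equation
$\Re(e^{-i\varphi}\xi)=h(\varphi)$. The \emph{envelope} of these lines is traced by
the intersection point of $u(\varphi)$ and $u'(\varphi)$, which is
\begin{equation}\label{eq:envelope}
\gamma(\varphi)=e^{i\varphi}\bigl(h(\varphi)+ih'(\varphi)\bigr).
\end{equation}
If all $u(\varphi)$ are regular tangents of $\Gamma$, then $\gamma(\varphi)$ is
the point of contact, because $\nabla G\cdot u=\nabla G\cdot u'=0$.

The \emph{real foci} of $\Gamma$ are the zeros of
\[
\Phi(z):=G(1,i,z),
\]
together with foci at infinity when $G(0,0,1)=0$. We call $G$ \emph{normalized} if
$G(0,0,1)=1$. In that case $\Phi$ is monic of degree $m$.

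We label the points of the complex circle $x^2+y^2=1$ by $z=x+iy\in\C\setminus\{0\}$,
so that $x-iy=1/z$. The line through the points labeled $z$ and $w$ is
\[
\ell(z,w):=\bigl(1+zw,\ i(1-zw),\ z+w\bigr).
\]
Following Darboux and Mirman, put $P(z,w):=G(\ell(z,w))$. This symmetric polynomial
has degree at most $m$ in each variable. It determines $G$, since every $u$ with
$u_1\neq iu_2$ is proportional to some $\ell(z,w)$ with $z,w\in\C$. Write
$\Phi^*(z):=z^m\overline{\Phi(1/\bar z)}$. As $G$ is real,
\begin{equation}\label{eq:ends}
P(0,w)=\Phi(w),\qquad
\text{the coefficient of $w^m$ in $P(z,w)$ is } G(z,-iz,1)=\Phi^*(z).
\end{equation}

\subsection{Tool set 2: Blaschke products and paraorthogonal polynomials}
\label{sec:blaschke}

Given $f_1,\dots,f_{n-1}\in\D$, let
\begin{equation}\label{eq:B}
\Phi(z)=\prod_{j=1}^{n-1}(z-f_j),\qquad
\Phi^*(z)=\prod_{j=1}^{n-1}(1-\bar f_jz),\qquad
B(z)=\frac{z\Phi(z)}{\Phi^*(z)}.
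\end{equation}
The \emph{Blaschke product} $B$ satisfies $B(e^{i\theta})=e^{i\psi(\theta)}$, where
$\psi$ is real analytic and
\begin{equation}\label{eq:psi}
\psi'(\theta)=1+\sum_{j=1}^{n-1}\frac{1-|f_j|^2}{|e^{i\theta}-f_j|^2}>0,\qquad
\psi(\theta+2\pi)=\psi(\theta)+2\pi n .
\end{equation}
Hence for $\lambda\in\T$ the set $\cZ^\lambda:=\{z: B(z)=\bar\lambda\}$ consists of
$n$ distinct points of $\T$. These points are said to be \emph{identified} by $B$.
They are also the zeros of the \emph{paraorthogonal polynomial}
$z\Phi-\bar\lambda\Phi^*$, and the family $\{\cZ^\lambda\}$ is called the
\emph{paraorthogonal extension} of $f_1,\dots,f_{n-1}$.

\subsection{Tool set 3: Contractions and numerical range}\label{sec:matrices}

The \emph{numerical range} $W(A)=\{v^*Av:\|v\|=1\}$ of a square matrix is compact,
and it is convex by the Toeplitz--Hausdorff theorem. With $\Re A=(A+A^*)/2$ and
$\Im A=(A-A^*)/(2i)$, put
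\[
M_A(u):=u_3I-u_1\Re A-u_2\Im A,\qquad G_A(u):=\det M_A(u).
\]
Kippenhahn's form $G_A$ is real and normalized, and $G_A(1,i,z)=\det(zI-A)$.

The class $\cS_{n-1}$ consists of the $(n-1)\times(n-1)$ matrices $A$ with
$\|A\|\le1$, spectrum in $\D$, and $\rank(I-A^*A)=1$. A \emph{unitary dilation} of
$A$ will mean a unitary $n\times n$ matrix with upper left block $A$. The next lemma
is the finite case of the shift model of a contraction \cite{SNF}. We include its
short proof.

\begin{lem}\label{lem:model}
For $\Phi$ as in \eqref{eq:B} there is a matrix $A\in\cS_{n-1}$ with characteristic
polynomial $\Phi$. It is unique up to unitary equivalence and has a unitary dilation.
\end{lem}

\begin{proof}
Let $S(x_0,x_1,\dots)=(x_1,x_2,\dots)$ and $V=\ker\Phi(S)$. In the coordinates
$x_0,\dots,x_{n-2}$, the map $S|_V$ is the companion matrix of $\Phi$. Thus the
sequences in $V$ decay exponentially, and in the $\ell^2$ norm
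$\|x\|^2-\|Sx\|^2=|x_0|^2$. So $S|_V\in\cS_{n-1}$.

For any $A$ as in the statement, write $I-A^*A=yy^*$. The map
$v\mapsto(y^*A^kv)_{k\ge0}$ is an isometry, since
$|y^*A^kv|^2=\|A^kv\|^2-\|A^{k+1}v\|^2$ and $A^k\to0$. It intertwines $A$ with $S$,
and its range is $V$ by the Cayley--Hamilton theorem and a dimension count.
Finally, the columns of $\binom{A}{y^*}$ are orthonormal, so one more column
completes it to a unitary matrix.
\end{proof}

The cut-off CMV matrix associated with $\Phi$ has characteristic polynomial $\Phi$
and is the upper left block of a unitary $n\times n$ CMV matrix
\cite[Theorem 1.7.5 and \S4.2]{Simon}. It therefore belongs to $\cS_{n-1}$ and is
one possible choice of $A$.

\section{Curves tangent to polygons}\label{sec:curves}

\subsection{Definitions}

Let $n\ge3$. A \emph{family of convex $n$-Poncelet polygons} is a partition of $\T$
into $n$-point sets, called polygons, with the following property. If $\tau$ sends
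each point to the next vertex of its polygon in counterclockwise order, then $\tau$
is smooth and $\frac{d}{d\theta}\arg\tau(e^{i\theta})>0$. A \emph{chord} of the
family is a line through two vertices of one polygon. By \eqref{eq:psi}, the sets
$\cZ^\lambda$ form such a family, with $\tau$ given by
$\theta\mapsto\psi^{-1}(\psi(\theta)+2\pi)$.

We sort the chords by direction. Write $\tau^k(e^{i\theta})=e^{i\theta_k(\theta)}$
with $\theta<\theta_1<\dots<\theta_{n-1}<\theta+2\pi$. For fixed $\varphi$, the
function $\alpha\mapsto\varphi+\alpha-\theta_k(\varphi-\alpha)$ has positive
derivative, is negative at $0$ and is positive at $\pi$. Its zero
$\alpha_k(\varphi)\in(0,\pi)$ is smooth in $\varphi$ and increases strictly with $k$.
The chords from $z$ to $\tau^k(z)$ are thus the lines through the two points
$e^{i(\varphi\pm\alpha_k(\varphi))}$, that is, the lines
\begin{equation}\label{eq:chords}
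\bigl(\cos\varphi,\sin\varphi,h_k(\varphi)\bigr),\qquad
h_k:=\cos\alpha_k,\qquad 1>h_1>\dots>h_{n-1}>-1 .
\end{equation}
Their envelope $C_k=C_{n-k}$ is traced by $\gamma_k=e^{i\varphi}(h_k+ih_k')$. The
union $\cK_n:=C_1\cup\dots\cup C_{[n/2]}$ is the \emph{package} of the family.

\begin{definition}\label{def:complete}
A real algebraic curve $\Gamma$ is a \emph{complete $n$-Poncelet curve} generated
by the family if every chord is tangent to $\Gamma$, $\cK_n\subset\Gamma(\R)$, and
$\Gamma(\R)\setminus\cK_n$ is finite.
\end{definition}

In \cite{HMPS} the last set is required to be empty, so every curve considered
there is covered. Example~\ref{ex:isolated} shows why finitely many points have
to be allowed.

\begin{definition}\label{def:closure}
A curve of class $m$ has the \emph{closure property} if it is tangent to all lines
joining some $m+1$ distinct points of the complex circle.
\end{definition}

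\subsection{From parallel chords to a factorization}

\begin{lem}\label{lem:factor}
Let $G\neq0$ be a real form of degree $m$ that vanishes on all chords of a family of
convex $n$-Poncelet polygons. Then $m\ge n-1$. If $m=n-1$, then $G$ can be normalized,
and then
\begin{equation}\label{eq:factor}
G(\cos\varphi,\sin\varphi,t)=\prod_{k=1}^{n-1}\bigl(t-h_k(\varphi)\bigr).
\end{equation}
In this case $G$ defines a complete $n$-Poncelet curve of class $n-1$ generated by
the family. Its real tangents are exactly the chords, and all of them are regular.
\end{lem}

\begin{proof}
For each $\varphi$, the polynomial $G(\cos\varphi,\sin\varphi,t)$ has the $n-1$
distinct roots $h_k(\varphi)$. Since $G\ne0$, the degree of $G$ in $u_3$ is at least
$n-1$. This gives $m\ge n-1$, and for $m=n-1$ it gives $G(0,0,1)\neq0$ and
\eqref{eq:factor}.

By \eqref{eq:factor}, the real zeros of $G$ are the chords. The roots in
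\eqref{eq:factor} are simple, so $G$ is square-free and the chords are regular. By
\eqref{eq:envelope}, their points of contact fill $\cK_n$. Any other real point of
$\Gamma$ is touched by a non-real tangent and by its conjugate. There are only
finitely many such points, by \eqref{eq:biduality}.
\end{proof}

\subsection{From one polygon to the Bezoutian}

The following lemma is an explicit form of Theorem~\ref{thm:Darboux}. Its formulas
are known: \eqref{eq:bez} is the Bezoutian of \cite{MS}, and \eqref{eq:pencil} is
derived in \cite{Murad} from the Siebeck--Marden theorem. Here both come from one
interpolation.

\begin{lem}\label{lem:grid}
Let $G$ be a normalized real form of degree $n-1$, with $P$ and $\Phi$ as in
Section~\ref{sec:geometry}. Let $Z$ be a set of $n$ nonzero complex numbers such
that $P(z,w)=0$ for all distinct $z,w\in Z$, and let $p(z)=\prod_{\zeta\in Z}(z-\zeta)$.
Then
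\begin{align}
p(z)&=z\Phi(z)+p(0)\Phi^*(z),\label{eq:pencil}\\
(w-z)P(z,w)&=w\Phi(w)\Phi^*(z)-z\Phi(z)\Phi^*(w).\label{eq:bez}
\end{align}
In particular, $\Phi$ determines $G$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq:grid}
p(0)\,(w-z)P(z,w)=w\Phi(w)\,p(z)-z\Phi(z)\,p(w).
\end{equation}
Both sides vanish on $Z\times Z$. They agree for $z=0$ by \eqref{eq:ends}, and for
$w=0$ by antisymmetry. So they agree on the $(n+1)\times(n+1)$ grid $(Z\cup\{0\})^2$.
Both have degree at most $n$ in each variable, and the claim follows.

By \eqref{eq:ends}, the coefficients of $w^n$ in \eqref{eq:grid} give
\eqref{eq:pencil}. Substituting \eqref{eq:pencil} into \eqref{eq:grid} and dividing by
$p(0)\neq0$ gives \eqref{eq:bez}.
\end{proof}

\section{Complete Poncelet curves of minimal class}\label{sec:main}

We can now state Theorem~\ref{thm:HMPS} in full and in corrected form. Foci and
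eigenvalues are counted with multiplicity.

\begin{thm}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}[\rm(a)]
\item A complete $n$-Poncelet curve has class at least $n-1$. If its class is $n-1$,
then all its real foci lie in $\D$ and it has the closure property. Conversely, these
two properties imply that its class is $n-1$.
\item For any $f_1,\dots,f_{n-1}\in\D$ there is exactly one complete $n$-Poncelet curve
$\Gamma$ of class $n-1$ with these real foci. Its component $C_1$ is a convex curve,
$\Gamma(\R)\subset\D$, and $\Gamma(\R)$ determines $\Gamma$.
\item The curve $\Gamma$ in {\rm(b)} has three equivalent realizations.
\begin{enumerate}[\rm(i)]
\item It is generated by the paraorthogonal extension of $f_1,\dots,f_{n-1}$.
\item It is generated by the sets $\cZ^\lambda$ identified by the Blaschke product
\eqref{eq:B}.
\item There is a matrix $A\in\cS_{n-1}$ with eigenvalues $f_1,\dots,f_{n-1}$, unique
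up to unitary equivalence, and one may take the cut-off CMV matrix of $\Phi$. The dual
curve $\Gamma^*$ has the equation $G_A=0$, and
\[
\conv\Gamma(\R)=W(A),\qquad C_1=\partial W(A).
\]
\end{enumerate}
Moreover, the spectra of the unitary dilations of $A$ are exactly the sets
$\cZ^\lambda$, $\lambda\in\T$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: existence, uniqueness and the three realizations.}
Let $\Phi$ be as in \eqref{eq:B}, let $A$ be given by Lemma~\ref{lem:model}, and let $U$
be any unitary dilation of $A$. Every two-dimensional subspace of $\C^n$ contains a
nonzero vector $\binom v0$ with $v\in\C^{n-1}$. Hence the eigenvalues of $U$ are simple,
since $A$ has no eigenvalue on $\T$. If $z\ne w$ are two of them, then
\[
M_U(\ell(z,w))=(z+w)I-U-zwU^*=-U^*(U-zI)(U-wI)
\]
has a two-dimensional kernel. A nonzero vector $\binom v0$ in this kernel satisfies
$M_A(\ell(z,w))v=0$, so $G_A(\ell(z,w))=0$.

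Thus Lemma~\ref{lem:grid} applies to $G_A$, with $Z$ the spectrum of $U$. By
\eqref{eq:pencil}, this spectrum is $\cZ^\lambda$, where $\bar\lambda=-\det(-U)$.
Multiplying the last column of $U$ by unimodular constants produces every
$\lambda\in\T$. So $G_A$ vanishes on all chords of the family $\{\cZ^\lambda\}$. By
Lemma~\ref{lem:factor}, it defines a complete $n$-Poncelet curve $\Gamma$ of class
$n-1$ generated by this family. Its real foci are the $f_j$, because
$G_A(1,i,z)=\Phi(z)$.

The form of any complete $n$-Poncelet curve of class $n-1$ can be normalized, by
Lemma~\ref{lem:factor}. Lemma~\ref{lem:grid}, applied to one of its polygons, then
shows that the real foci determine the curve.

\emph{Step 2: the numerical range.}
We first show that $\Gamma(\R)\subset W(A)$. Let $u$ touch $\Gamma$ at a real point
$\xi$, and let $v$ be a unit vector with $M_A(u)v=0$. The equation $v^*M_A(u)v=0$ says
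that the real point $v^*Av$ lies on the line $u$. If $u$ is not real, it has only one
real point, so $\xi=v^*Av$.

If $u$ is real, it is a chord \eqref{eq:chords}, and $\xi=\gamma_k(\varphi)$. By
\eqref{eq:factor}, the $h_k(\varphi)$ are the eigenvalues of
$H(\varphi):=\Re(e^{-i\varphi}A)$. They are simple, so $v$ can be chosen to depend
smoothly on $\varphi$ near the given value. Differentiating $Hv=h_kv$ and multiplying
by $v^*$ gives $h_k'=v^*H'v$, where $H'=\Im(e^{-i\varphi}A)$. Once more,
\[
\xi=e^{i\varphi}(h_k+ih_k')=v^*Av\in W(A).
\]

Next, the maximum of $\Re(e^{-i\varphi}\xi)$ over $\xi\in W(A)$ is the largest
eigenvalue of $H(\varphi)$, namely $h_1(\varphi)<1$. Hence $W(A)\subset\D$. The maximum
is attained at $\gamma_1(\varphi)$, so $C_1\subset\partial W(A)$. Conversely, a point
$\xi\in\partial W(A)$ lies on a supporting line. The nonnegative function
$h_1(\varphi)-\Re(e^{-i\varphi}\xi)$ therefore vanishes at some $\varphi_0$, and so
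does its derivative. These two equations say that $\xi=\gamma_1(\varphi_0)$.

Thus $C_1=\partial W(A)$ and $\conv\Gamma(\R)=W(A)$. The convex set $W(A)$ has positive
width $h_1-h_{n-1}$ in every direction, so $C_1$ is a convex curve. Finally,
$\Gamma(\R)$ determines $W(A)$ and so $h_1$. This determines $\tau$, hence all $h_k$,
and hence $G_A$ by \eqref{eq:factor}. We have proved (b) and (c).

\emph{Step 3: minimal class puts the foci in $\D$.}
The lower bound on the class is part of Lemma~\ref{lem:factor}. Let $\Gamma$ be any
complete $n$-Poncelet curve of class $n-1$. Each of its polygons exhibits the closure
property, and \eqref{eq:bez} holds as in Step~1. Put $B=z\Phi/\Phi^*$, where the zeros
of $\Phi$ are not yet known to lie in $\D$. This rational function has degree at most
$n$. It is not constant, since $B(0)=0$ and $|B|=1$ on $\T$.

By \eqref{eq:bez}, $B$ is constant on each polygon that avoids the zeros of $\Phi^*$.
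So $B$ has degree exactly $n$, and $z\Phi$ and $\Phi^*$ are coprime. As
$|\Phi|=|\Phi^*|$ on $\T$, neither vanishes on $\T$. Consequently every polygon is a
full fiber of $B$, made of $n$ simple points.

It follows that $B(\T)$ is open and closed in $\T$, so $B(\T)=\T$, and then
$B^{-1}(\T)=\T$. Since $\D$ is connected and $B(0)=0$, we get $|B|<1$ in $\D$. Therefore
$\Phi^*$ has no zero in $\overline\D$, which means that all zeros of $\Phi$ lie in $\D$.

\emph{Step 4: the converse.}
Let $\Gamma$ be a complete $n$-Poncelet curve of class $N-1$, where $N\ge n$. Suppose
that it has the closure property and that its real foci lie in $\D$. No focus is at
infinity, so its form can be normalized. By Lemma~\ref{lem:grid}, $\Gamma$ is the
complete $N$-Poncelet curve constructed in Step~1 from these $N-1$ foci.

Let $\tau$ and $\sigma$ be the next-vertex maps of the $n$-gons and the $N$-gons. By
Lemma~\ref{lem:factor}, every real tangent of $\Gamma$ is regular and is a chord of an
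$N$-gon. Hence $\tau(z)=\sigma^j(z)$ with $0<j<N$, and by continuity $j$ does not depend
on $z$. From $\tau^n=\mathrm{id}$ we get $N\mid jn$.

By Step~2, the sides of the $N$-gons touch $\Gamma$ at infinitely many real points. By
Definition~\ref{def:complete} and \eqref{eq:biduality}, one of these points lies in
$\cK_n$ and is touched by only one tangent. That tangent is both a side of an $N$-gon and
a chord of an $n$-gon, so $jk\equiv\pm1\pmod N$ for some $k$. Therefore $N\mid n$, and
$N=n$.
\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item When the real foci lie in $\D$, the closure property is equivalent to $P$ having
the form \eqref{eq:bez}. One direction is Lemma~\ref{lem:grid}, and for the other one
takes $Z=\cZ^\lambda$. The proof in \cite{HMPS} takes \eqref{eq:bez} from \cite{MS}
for every complete Poncelet curve. But the hypothesis of \cite{MS} involves all complex
solutions $w$ of $P(z,w)=0$ (see also \cite[Remark 3.4]{PS2}), while a family of real
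polygons controls only the solutions on $\T$. So the converse in (a) covers every case
in which that argument applies.
\item Several ingredients of the proof are borrowed. For the sides of the polygons, the
dimension count in Step~1 goes back to the work of Gau, Wu and Mirman \cite{GW,Mir}.
Describing $W(A)$ through the eigenvalues of $H(\varphi)$ is the method of
\cite{Kip}. The inclusion $\Gamma(\R)\subset W(A)$ for arbitrary matrices, with attention
to singular points, is treated in \cite{PSW,Weis}. The saving here comes from applying
the same two lemmas to the curve and to the determinant.
\end{enumerate}
\end{remark}

\section{Counterexamples}\label{sec:examples}

We now show that neither correction to Theorem~\ref{thm:HMPS} can be omitted. We begin
with isolated points.

\begin{example}\label{ex:isolated}
Let $n=5$ and $\Phi(z)=z(z^3-a)$ with $0<a<1$. Let $\Gamma$ be the unique curve of
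Theorem~\ref{thm:main}(b). Formula \eqref{eq:bez} gives $P(z,-z)=(1-a^2)z^4$. Since
$\ell(z,-z)=(1-z^2,i(1+z^2),0)$, this means that
\[
G(u_1,u_2,0)=\tfrac1{16}(1-a^2)(u_1^2+u_2^2)^2 .
\]
No real tangent passes through the origin, so $0\notin\cK_5$. However,
$\nabla G(1,i,0)=(0,0,\Phi'(0))=(0,0,-a)$, so the origin is the point of contact of the
tangent $(1:i:0)$. Thus $0\in\Gamma(\R)$, and no complete $5$-Poncelet curve of class $4$
with these foci satisfies $\Gamma(\R)=\cK_5$.
\end{example}

The need for the closure property is easily seen. Multiply the form of a curve of minimal
class by $u_1^2+u_2^2+u_3^2$. This adds a conic with no real points and with a double
focus at $0$. The real points are unchanged and the real foci stay in $\D$, but the class
becomes $n+1$.

One might hope that it suffices to forbid such superfluous components. To show that it
does not, we use the following formula. For a real point $\xi$ of a real curve, let
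$\mu_\xi$ be its multiplicity and $\nu_\xi$ the number of real local branches through it.

\begin{thmx}[Klein--Schuh; see \cite{Viro} and {\cite[Remark 2.2]{MO}}]\label{thm:Klein}
If $\Gamma$ is an irreducible real plane curve other than a line, then
\[
\deg\Gamma-\sum_{\xi\in\Gamma(\R)}(\mu_\xi-\nu_\xi)
=\deg\Gamma^*-\sum_{u\in\Gamma^*(\R)}(\mu_u-\nu_u).
\]
\end{thmx}

\begin{example}\label{ex:seven}
There is a complete $4$-Poncelet curve $\Gamma$ of class $7$ with all real foci in $\D$,
such that $\Gamma(\R)=\cK_4$ exactly and $\Gamma$ is the Zariski closure of $\cK_4$.

\emph{The polygons.} Define real analytic functions $\eta(\varphi)\in[-\frac14,\frac14]$
and $\alpha(\varphi)\in(0,\frac\pi2)$ by
\[
32\eta^3+2\eta=\cos2\varphi,\qquad \cos2\alpha=\tfrac12(3\eta-\eta^3).
\]
Then
\[
|\alpha'|=\frac{3|\sin2\varphi|}{(96\eta^2+2)\sqrt{4-\eta^2}}<1,\qquad
\alpha\bigl(\varphi+\tfrac\pi2\bigr)=\tfrac\pi2-\alpha(\varphi).
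\]
So $\tau(e^{i(\varphi-\alpha)}):=e^{i(\varphi+\alpha)}$ is an orientation preserving
diffeomorphism of $\T$ with $\tau^2(z)=-z$. Its orbits form a family of rectangles, with
$h_1=h:=\cos\alpha=\frac12(1+\eta)\sqrt{2-\eta}$ and $C_2=\{0\}$. Since $|\alpha'|<1$, we
have $h^2+h'^2<1$, so $\cK_4\subset\D$.

\emph{The curve.} Note that $128h^2-64+\cos2\varphi=98\eta$. Accordingly, put
\begin{gather*}
r=u_1^2+u_2^2,\qquad s=u_1^2-u_2^2,\qquad q=(128u_3^2-64r+s)/98,\\
G_1=32q^3+2qr^2-sr^2 .
\end{gather*}
The real zeros of $G_1$ are exactly the points $(\cos\varphi:\sin\varphi:h(\varphi))$.
They form one oval, on which $\partial_3G_1\neq0$. As a cubic in $u_1^2,u_2^2,u_3^2$, the
form $G_1$ is irreducible, being linear in $s$ with coprime coefficients. Hence the sign
changes of the $u_j$ permute the components of $G_1=0$ transitively. They preserve the
oval, which lies on a single component. So $G_1$ is irreducible and defines a curve
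$\Gamma_1$ of class $6$, the Zariski closure of $C_1$.

The form $u_3G_1$ vanishes on all chords and defines the curve $\Gamma=\Gamma_1\cup\{0\}$
of class $7$. Its real foci are the zeros of $z(64z^2+1)^3$, namely $0$ and $\pm i/8$.

\emph{The real points.} It remains to show that $\Gamma_1(\R)=C_1$. By
\eqref{eq:envelope}, $\gamma_1=x+iy$ with
\[
x=\frac{(196\eta^2-7\eta+7)\cos\varphi}{4(48\eta^2+1)\sqrt{2-\eta}},\qquad
y=\frac{(196\eta^2-\eta+1)\sin\varphi}{4(48\eta^2+1)\sqrt{2-\eta}} .
\]
Since $\cos^2\varphi$ and $\sin^2\varphi$ are cubic in $\eta$, the point $(x^2,y^2)$ moves
on a rational curve of degree at most $7$. Thus $\deg\Gamma_1\le14$, and
Theorem~\ref{thm:Klein} gives
\begin{equation}\label{eq:eight}
\sum_{\xi\in\Gamma_1(\R)}(\mu_\xi-\nu_\xi)=\deg\Gamma_1-6\le8 .
\end{equation}
With $\rho=h+h''$ we have $x'=-\rho\sin\varphi$ and $y'=\rho\cos\varphi$. The formulas
above show that $\rho(0)=y'(0)>0$ and $\rho(\pi/2)=-x'(\pi/2)>0$. But
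$x(\pi/4)=7/8>5\sqrt7/16=x(0)$, so $\rho$ is negative somewhere in between. Hence $\rho$
has at least two zeros in $(0,\pi/2)$, and by symmetry at least eight in $[0,2\pi)$.

The angle $\varphi$ is a local parameter on the common normalization of $\Gamma_1^*$ and
$\Gamma_1$. So each zero of $\rho$ gives a real branch of $\Gamma_1$ of multiplicity at
least two, and these branches exhaust the sum \eqref{eq:eight}. A real point of $\Gamma_1$
outside $C_1$ would lie on no real branch and would add to that sum. There is therefore no
such point.
\end{example}

\begin{thebibliography}{99}

\bibitem{DGM} U.~Daepp, P.~Gorkin and R.~Mortini, \emph{Ellipses and finite Blaschke
products}, Amer. Math. Monthly \textbf{109} (2002), 785--795.

\bibitem{Darboux} G.~Darboux, \emph{Principes de g\'eom\'etrie analytique},
Gauthier-Villars, Paris, 1917.

\bibitem{Drag} V.~Dragovi\'c, \emph{Marden theorem and Poncelet--Darboux curves},
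arXiv:0812.4829.

\bibitem{Fischer} G.~Fischer, \emph{Plane algebraic curves}, Amer. Math. Soc.,
Providence, RI, 2001.

\bibitem{Fuj} M.~Fujimura, \emph{Interior and exterior curves of finite Blaschke
products}, arXiv:1802.08416.

\bibitem{GW} H.-L.~Gau and P.~Y.~Wu, \emph{Numerical range of $S(\phi)$}, Linear
Multilinear Algebra \textbf{45} (1998), 49--73.

\bibitem{HMPS} M.~Hunziker, A.~Mart\'{\i}nez-Finkelshtein, T.~Poe and B.~Simanek,
\emph{Poncelet--Darboux, Kippenhahn, and Szeg\H{o}: interactions between projective
geometry, matrices and orthogonal polynomials}, arXiv:2101.12165.

\bibitem{Kip} R.~Kippenhahn, \emph{\"Uber den Wertevorrat einer Matrix}, Math. Nachr.
\textbf{6} (1951), 193--228.

\bibitem{MSS} A.~Mart\'{\i}nez-Finkelshtein, B.~Simanek and B.~Simon, \emph{Poncelet's
theorem, paraorthogonal polynomials and the numerical range of compressed multiplication
operators}, Adv. Math. \textbf{349} (2019), 992--1035.

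\bibitem{MO} G.~Mikhalkin and S.~Orevkov, \emph{On osculating framing of real algebraic
links}, arXiv:1812.01563.

\bibitem{Mir} B.~Mirman, \emph{Numerical ranges and Poncelet curves}, Linear Algebra
Appl. \textbf{281} (1998), 59--85.

\bibitem{MS} B.~Mirman and P.~Shukla, \emph{A characterization of complex plane Poncelet
curves}, Linear Algebra Appl. \textbf{408} (2005), 86--119.

\bibitem{Murad} M.~H.~Murad, \emph{Siebeck--Marden theorems and symmetric
parametrizations of cyclic polygons}, arXiv:2608.11208.

\bibitem{PS1} R.~Piene and B.~Shapiro, \emph{Confocal families of plane algebraic
curves}, arXiv:2604.25293.

\bibitem{PS2} R.~Piene and B.~Shapiro, \emph{Composition loci, invariant Bezoutians, and
finite-orbit correspondences}, arXiv:2611.16763.

\bibitem{PSW} D.~Plaumann, R.~Sinn and S.~Weis, \emph{Kippenhahn's theorem for joint
numerical ranges and quantum states}, arXiv:1907.04768.

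\bibitem{Simon} B.~Simon, \emph{Orthogonal polynomials on the unit circle, Part 1},
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{SNF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy, \emph{Harmonic
analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\bibitem{Viro} O.~Ya.~Viro, \emph{Some integral calculus based on Euler characteristic},
Topology and geometry (Rohlin Seminar), Lecture Notes in Math. \textbf{1346}, Springer,
Berlin, 1988, 127--138.

\bibitem{Weis} S.~Weis, \emph{Kippenhahn's construction revisited}, arXiv:2301.05802.

\end{thebibliography}

\end{document}
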